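# The properly displayable extensions of semi De Morgan logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finitely axiomatizable extension of semi De Morgan logic has a proper multi-type display calculus if and only if it is canonical. In that case there is a finite calculus which is sound, complete and conservative, and has cut elimination and the subformula property. An arbitrary extension is properly displayable if and only if it is the logic of an elementary class of frames. The main step is a converse of Fine's canonicity theorem for the finitely axiomatizable extensions. Examples show that canonicity can fail, that finite axiomatizability is needed, and that the calculi reach beyond the inductive axioms.

**Keywords:** semi De Morgan algebras, proper display calculi, canonicity, graph homomorphisms.

**MSC 2020:** 03F05, 03G25, 06D30, 03C20, 05C15.

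## 1 Introduction

Semi De Morgan logic $\mathsf{SM}$ is the logic of a variety introduced by Sankappanavar [16], which contains the De Morgan algebras and the distributive pseudocomplemented lattices. Hobby [11] developed its duality theory, and Ma and Liang [14] gave sequent calculi for it.

Greco, Liang, Moshier and Palmigiano [9] presented $\mathsf{SM}$ in a language with two types. They obtained a proper display calculus D.SM for it, together with calculi for five extensions. Their method applies to every extension by analytic inductive axioms of that language. More recently, De Domenico, Greco and Palmigiano [2] treated all inductive axioms, in arbitrary lattice-based signatures, by adding higher-level rules to display calculi. For a fixed signature, the properly displayable logics are characterized in [10], but this does not say how much can be gained by adding types. The present paper answers that question for all axiomatic extensions of $\mathsf{SM}$.

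**Theorem 1.** *For an axiomatic extension $\mathsf L$ of $\mathsf{SM}$, the following are equivalent:*

- *(a) $\mathsf L$ has a proper multi-type display calculus;*
- *(b) $\mathsf L$ is the logic of an elementary class of frames;*
- *(c) $\mathsf L$ is bounded (Definition 5).*

*They imply:*

- *(d) $\mathsf L$ is canonical.*

*If $\mathsf L$ is finitely axiomatizable, all four conditions are equivalent. The calculus in (a) can then be taken to be a finite, purely structural extension of D.SM which is sound, complete and conservative, and has cut elimination and the subformula property.*

**Theorem 2.**

1. *The extension of $\mathsf{SM}$ by the following axiom is not canonical and has no proper multi-type display calculus:*
$$r\wedge\neg\neg\big((p\wedge\neg p)\vee(q\wedge\neg q)\big)\vdash\neg\neg r.\tag{$\chi$}$$
2. *Some canonical extension of $\mathsf{SM}$ has no such calculus, even with infinitely many rules.*
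3. *Some finitely axiomatizable extension has a finite such calculus, but cannot be axiomatized by inductive inequalities of the two-type language.*

The hardest implication is (d)⇒(b), a converse of Fine's theorem [6]. For modal logics this converse was refuted by Goldblatt, Hodkinson and Venema [8], who left the finitely axiomatizable case open (see also [17]). We settle that case only for extensions of $\mathsf{SM}$, and we do not determine whether the conditions of Theorem 1 are decidable.

Several ideas come from earlier work. The link between De Morgan negation and graph colouring is due to Přenosil [15]. Erdős graphs and inverse limits of graphs were applied to canonicity in [8, 12]. Tolerant powers, and the edge-deletion argument that goes with them, come from Larose, Loten and Tardif [13]. Our auxiliary types are analogous to the auxiliary predicates of Dyckhoff and Negri [3].

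**Structure of the paper.** Section 2 collects preliminaries. Section 3 introduces boundedness, and Section 4 derives it from canonicity. Section 5 defines the calculi. Section 6 establishes their properties and completes the proof of Theorem 1. Section 7 proves Theorem 2.

## 2 Preliminaries

All ultraproducts are taken over a nonprincipal ultrafilter on $\mathbb N$.

### 2.1 Semi De Morgan logic and its axiomatic extensions

A *semi De Morgan algebra* (SMA) is a bounded distributive lattice with an operation $'$, interpreting $\neg$, such that
$$\bot'=\top,\quad \top'=\bot,\quad (a\vee b)'=a'\wedge b',\quad (a\wedge b)''=a''\wedge b'',\quad a'''=a'.$$
An *axiomatic extension* $\mathsf L$ of $\mathsf{SM}$ is the set of sequents $A\vdash B$ valid in a variety of SMAs, whose members are the *$\mathsf L$-algebras*.

A *heterogeneous SMA* (HSMA) consists of a bounded distributive lattice $\mathbb L$, a De Morgan algebra $(\mathbb D,{}^*)$, a bounded lattice homomorphism $h:\mathbb L\to\mathbb D$, and a map $e:\mathbb D\to\mathbb L$ preserving binary meets and both bounds, such that $he=\mathrm{id}$. Setting $a'=e(h(a)^*)$ gives a bijection, up to isomorphism, between HSMAs and SMAs [9, §3.2]. The language of HSMAs has two types:
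$$\mathsf{DL}\ni A::=p\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid\Box\alpha,$$
$$\mathsf K\ni\alpha::={\circ}A\mid1\mid0\mid{\sim}\alpha\mid\alpha\cap\alpha\mid\alpha\cup\alpha.$$
Here $\Box,\circ,\sim$ denote $e,h,{}^*$. The translation $\tau$ replaces $\neg$ by $\Box{\sim}{\circ}$.

SMAs are locally finite. Indeed, if $S$ is finite, then $h(S)$ generates a finite De Morgan algebra $\mathbb D_0$, and the sublattice generated by $S\cup e(\mathbb D_0)$ is finite and closed under $'$. Hence $\mathsf L$ is the logic of its finite algebras.

### 2.2 Frames and canonical extensions

A *frame* is a tuple $F=(W,\le,Y,g,R)$ such that:

- $(W,\le)$ is a poset, $Y\subseteq W$, and $g$ is an order-reversing involution of $Y$;
- each $R(x)$, for $x\in W$, is a nonempty upset of $Y$;
- $x\le x'$ implies $R(x')\subseteq R(x)$;
- $R(y)=\{y'\in Y:y\le y'\}$ for $y\in Y$.

The upsets of $W$ and of $Y$ form an HSMA, with
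$$h(S)=S\cap Y,\qquad S^*=Y\setminus g(S),\qquad e(S)=\{x:R(x)\subseteq S\}.$$
We write $F^+$ for the associated SMA, and call $F$ an *$\mathsf L$-frame* if $F^+$ is an $\mathsf L$-algebra. Note that $x\in S'$ iff $gR(x)\cap S=\varnothing$.

The *canonical frame* of an SMA $\mathbb A$ consists of its prime filters under inclusion, with
$$Y=\{y:\forall a\,(a\in y\Leftrightarrow a''\in y)\},\qquad gy=\{a:a'\notin y\},$$
$$R(x)=\{y\in Y:\forall a\,(a''\in x\Rightarrow a\in y)\}.$$
By Priestley duality, its algebra of upsets is the canonical extension of $\mathbb A$ (cf. [11] and [9, §3.3]). For finite frames and algebras the two constructions are mutually inverse. The logic $\mathsf L$ is *canonical* if the canonical frame of every $\mathsf L$-algebra is an $\mathsf L$-frame.

### 2.3 Proper display calculi

We work in the setting of [9, 10]. Each type carries the connectives of a bounded distributive lattice. All other connectives are normal operators or dual operators, with residuals at the structural level. A connective may be present only at the structural level.

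A structural rule is *analytic* if each of its variables occurs exactly once in the conclusion, and all its occurrences have the same type and the same position (precedent or succedent). A *proper multi-type display calculus* is the basic display calculus of such a signature, extended by analytic rules. It is a calculus *for $\mathsf L$* if a sequent belongs to $\mathsf L$ exactly when its translation is derivable. We allow any translation into one type that fixes variables and lattice connectives and replaces $\neg$ by a unary term.

We use two known facts about these calculi.

**(D1)** They have cut elimination and the subformula property [7, Theorem 4.1].

**(D2)** The derivable sequents of formulas are exactly those valid in some elementary class of many-sorted structures. In these structures each type denotes the upsets of a poset, and each connective denotes a first-order definable operation.

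Fact (D2) holds because analytic rules are equivalent to analytic inductive inequalities, which are canonical and have first-order correspondents [10, §§3 and 7]. These results do not depend on the number of types (cf. [9, §6.1 and Appendix A]).

## 3 Towards a first-order presentation

### 3.1 Clauses and obstructions

A *literal* is a formula ${\circ}p$ or ${\sim}{\circ}p$. A *clause* is a sequent
$$\bigwedge P\wedge\Box\alpha\ \vdash\ \bigvee Q\vee\bigvee_{j=1}^k\Box\bigcup\beta_j,\qquad\text{where }\alpha=\bigcup_{t\in T}\bigcap t.\tag{$\varphi$}$$
Here $P,Q$ are finite sets of variables, $T$ is finite, and each $t\in T$ and each $\beta_j$ is a finite set of literals.

**Lemma 3.** *Over HSMAs, every sequent of type $\mathsf{DL}$ is equivalent to finitely many clauses, and every clause is equivalent to a translated sequent.*

*Proof.* Since $h$ is a homomorphism and $he=\mathrm{id}$, the De Morgan laws turn every $\mathsf K$-formula into a lattice combination of literals. On the right of the sequent, put these combinations in conjunctive normal form and distribute $\Box$ over meets. Treating boxed formulas as atoms, put the left side in disjunctive and the right side in conjunctive normal form. Split the sequent, and merge the boxes on each left side.

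For the second claim, use ${\sim}{\circ}p={\circ}(\neg p)^\tau$ and $\Box{\circ}A^\tau=(\neg\neg A)^\tau$. ∎

Fix a clause $\varphi$ and a frame. A *configuration* is a tuple $(x,\bar y)$ with $y_1,\dots,y_k\in R(x)$. Given $Z\subseteq R(x)$, a valuation *fits* $(x,\bar y,Z)$ if it makes:

- all of $P$ true and all of $Q$ false at $x$;
- all of $\beta_j$ false at $y_j$, for each $j$;
- $\alpha$ true at every point of $Z$.

If no valuation fits, $Z$ is an *obstruction* for the configuration.

Obstructions can be described by the order alone. Let $m\ge1$, and write $s=(s_0,\dots,s_{k+m})=(x,\bar y,\bar z)$, where $z_1,\dots,z_m\in R(x)$. For a map $c:\{k+1,\dots,k+m\}\to T$, define:

- the *left items*: $(0,p)$ for $p\in P$, and $(i,\ell)$ for $i>k$ and $\ell\in c(i)$;
- the *right items*: $(0,q)$ for $q\in Q$, and $(j,\ell)$ for $1\le j\le k$ and $\ell\in\beta_j$.

Each item makes a demand at one point.

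| Item | Demand |
|---|---|
| left $(i,p)$ or $(i,{\circ}p)$ | $p$ is true at $s_i$ |
| right $(i,{\sim}{\circ}p)$ | $p$ is true at $gs_i$ |
| right $(i,p)$ or $(i,{\circ}p)$ | $p$ is false at $s_i$ |
| left $(i,{\sim}{\circ}p)$ | $p$ is false at $gs_i$ |

A *$c$-clash* is a pair of items $(d,d')$ such that $d$ demands that a variable be true and $d'$ demands that the same variable be false. It is *realized* at $s$ if the point of $d$ is below or equal to the point of $d'$.

Let $\varphi^m$ be the statement that every configuration has an obstruction with at most $m$ points.

**Lemma 4.**

1. *The set $\{z_1,\dots,z_m\}$ is an obstruction iff for every $c$ some $c$-clash is realized at $s$. In particular, $\varphi^m$ is first-order.*
2. *A frame validates $\varphi$ iff every configuration has a finite obstruction.*
3. *If $F_m\not\models\varphi^m$ for all $m$, then the ultraproduct of the frames $F_m$ refutes $\varphi$.*

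*Proof.* (1) A valuation fits iff it meets all the demands for some $c$. A realized clash prevents this. If no $c$-clash is realized, interpret each variable as the upset generated by the points where it must be true.

(2) Validity says that $R(x)$ is an obstruction for every $(x,\bar y)$. Apply propositional compactness.

(3) Take the ultraproduct of configurations witnessing the failures. By (1) and Łoś's theorem, it has no finite obstruction. ∎

### 3.2 Bounded logics

**Definition 5.** The logic $\mathsf L$ is *bounded* if, for every clause $\varphi$ valid in the $\mathsf L$-algebras, there is an $m$ such that all finite $\mathsf L$-frames satisfy $\varphi^m$.

The next two propositions adapt Fine's theorem [6].

**Proposition 6.** *Let $\mathcal S$ be an elementary class of structures with a partially ordered sort. Suppose that one first-order formula, with an extra unary predicate, defines an operation $'$ on the upsets of that sort in every $\mathfrak S\in\mathcal S$. If $\mathsf L$ is the logic of the resulting algebras $\mathfrak S^+$, then $\mathsf L$ is bounded.*

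*Proof.* By Lemma 4(3), it suffices to show that an ultraproduct $F$ of finite $\mathsf L$-frames $F_m$ validates $\mathsf L$ at each point $x=[x_m]$.

Choose a finite free $\mathsf L$-algebra $\mathbb A_m$ mapping onto $F_m^+$, and let $D_m$ be its canonical frame. This surjection is the inverse image map of an order embedding $\iota_m:F_m\to D_m$.

The prime filter $\iota_m(x_m)$ has a least element $a$, and its complement has a greatest element $b$. Since $a\not\le b$ in a free algebra, there are $\mathfrak S_m\in\mathcal S$, a homomorphism $v_m:\mathbb A_m\to\mathfrak S_m^+$, and a point $w_m\in v_m(a)\setminus v_m(b)$. Define $\pi_m(w)=\{u\in\mathbb A_m:w\in v_m(u)\}$. Then $\pi_m$ is a monotone map into $D_m$, its inverse image map is $v_m$, and $\pi_m(w_m)=\iota_m(x_m)$.

Taking ultraproducts gives $\mathfrak S\in\mathcal S$, a frame $D$, an order embedding $\iota:F\to D$, and a monotone map $\pi:\mathfrak S\to D$ whose range contains $\iota(x)$. Let $\rho$ be $\iota$ or $\pi$. By Łoś's theorem, $\rho^{-1}$ commutes with $'$ on *internal* upsets, that is, on ultraproducts of upsets. We extend this to an arbitrary upset $S$ of $D$, using that $'$ is antitone.

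- Suppose $\rho(w)\in S'$. The largest upset $S_1$ disjoint from $gR(\rho w)$ is internal and contains $S$. Hence $w\in(\rho^{-1}S_1)'\subseteq(\rho^{-1}S)'$.
- Suppose $\rho(w)\notin S'$. Then $S$ contains the internal upset $S_0={\uparrow}gy$ for some $y\in R(\rho w)$. Hence $w\notin(\rho^{-1}S_0)'\supseteq(\rho^{-1}S)'$.

So $\iota^{-1}$ and $\pi^{-1}$ are homomorphisms on $D^+$. Every valuation on $F$ is the $\iota$-preimage of a valuation on $D$. A sequent refuted at $x$ is therefore refuted at $\iota(x)$, and hence in $\mathfrak S^+$. It does not belong to $\mathsf L$. ∎

**Proposition 7.** *If all finite $\mathsf L$-frames satisfy $\varphi^m$, so does the canonical frame of every $\mathsf L$-algebra $\mathbb A$. Hence bounded logics are canonical.*

*Proof.* Let $(x,\bar y)$ be a configuration. Intersecting its filters with a finite subalgebra $\mathbb B$ gives a configuration in the canonical frame of $\mathbb B$. Choose an obstruction $z_1^{\mathbb B},\dots,z_m^{\mathbb B}$ for it.

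By local finiteness, there is an ultrafilter on the set of finite subalgebras such that each $a\in\mathbb A$ lies in almost all of them. Put
$$z_i=\{a:a\in z_i^{\mathbb B}\text{ for almost all }\mathbb B\}.$$
The definitions in §2.2 show that $z_i\in R(x)$, and that $gz_i$ arises in the same way from the filters $gz_i^{\mathbb B}$. For each $c$, one of the finitely many $c$-clashes is realized for almost all $\mathbb B$. The corresponding inclusion passes to the limit, so Lemma 4(1) applies. ∎

## 4 From canonicity to boundedness

### 4.1 A theorem on graphs

In this subsection, a *graph* is a nonempty set with a symmetric adjacency relation, loops allowed, and a labelling of the vertices by a fixed finite set. Homomorphisms preserve adjacency and labels. An *image* of $G$ is the codomain of a homomorphism from $G$ that is surjective on vertices.

**Theorem 8.** *Let $\mathcal K$ be a class of finite graphs such that:*

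- *(K1) every image of a member is a member;*
- *(K2) for some $N$, every finite graph outside $\mathcal K$ has an image outside $\mathcal K$ with at most $N$ vertices;*
- *(K3) if $G_0\leftarrow G_1\leftarrow\cdots$ is a sequence of members and surjective homomorphisms, every finite image of its inverse limit is a member.*

*Then every finite image of an ultraproduct of members is a member.*

No continuity is required of the maps onto the images in (K3).

Fix such a class $\mathcal K$. Let $\mathcal H$ be a finite set of representatives of the graphs outside $\mathcal K$ with at most $N$ vertices.

The vertices of the *tolerant power* $H^{[n]}$ are the words of length $n$ over $H$ whose letters share a label, which is then the label of the word. Two words are adjacent if they are adjacent in all but at most one coordinate. An induced subgraph of $H^{[n]}$ is *admissible* if it contains all constant words.

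**Lemma 9.** *There is an $n\ge3$ such that no admissible subgraph of any $H^{[n]}$ with $H\in\mathcal H$ belongs to $\mathcal K$.*

*Proof.* Fix $H\in\mathcal H$. Deleting the last letter maps an admissible subgraph of $H^{[n+1]}$ homomorphically onto one of $H^{[n]}$. By (K1), the admissible subgraphs that belong to $\mathcal K$ form a finitely branching tree.

Suppose this tree is infinite, and take an infinite branch. Its inverse limit consists of infinite words and contains the constant ones. Adjacent words are adjacent in all but at most one coordinate. Taking limits along a nonprincipal ultrafilter is therefore a homomorphism onto $H$, contrary to (K3).

So each of these finitely many trees is finite. ∎

Fix this $n$. An *$H$-list* $\Lambda$ on $G$ assigns to each vertex $z$ a set $\Lambda(z)$ of vertices of $H$ with the label of $z$. A *$\Lambda$-colouring* is a homomorphism $c:G\to H$ with $c(z)\in\Lambda(z)$ for all $z$. The list is *solvable* if it has a colouring. For finite $H$, compactness shows that a list is solvable iff it is solvable on every finite subgraph.

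A *system of depth $J\le\omega$* on $G$ consists of:

- graphs $H_j\in\mathcal H$, for finite $j\le J$;
- homomorphisms $f_j:M_j\to H_j$ for $j<J$, where $M_j$ is an induced subgraph of $H_{j+1}^{[n]}$;
- an $H_{|\sigma|}$-list $\Lambda_\sigma$ for each finite word $\sigma$ over $\{1,\dots,n\}$ of length at most $J$.

These must satisfy three conditions:

- **(S1)** for $|\sigma|=j<J$ and all $z$, the product $\Lambda_{\sigma1}(z)\times\dots\times\Lambda_{\sigma n}(z)$ is contained in $M_j$, and $f_j$ maps it onto $\Lambda_\sigma(z)$;
- **(S2)** every $\Lambda_\sigma$ is solvable;
- **(S3)** for every $a\in H_0$, some $z$ has $\Lambda_\varnothing(z)=\{a\}$.

For finite $J$, the lists at the leaves determine all the others. A *run* is a choice of one colouring for each leaf. By (S1), a run induces a colouring at every node. Consequently, shrinking the leaf lists to solvable lists, and recomputing the others, gives another system.

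**Lemma 10.** *Let $G$ be an $\aleph_1$-saturated graph with an image in $\mathcal H$. For every finite $J$, there is a system of depth $J$ on $G$ whose lists are first-order definable with parameters.*

*Proof.* For $J=0$, take a surjective homomorphism onto some $H_0\in\mathcal H$ and choose one preimage of each vertex. Give these preimages the corresponding singleton lists. Restrict the other vertices only by their labels.

Suppose a definable system of depth $J$ is given. Any $n$ runs, with root colourings $c_1,\dots,c_n$, determine a set
$$M=\{(c_1(z),\dots,c_n(z)):z\in G\}\subseteq H_0^{[n]}.$$
Choose the runs so that $M$ is maximal under inclusion. By (S3), $M$ is admissible.

Choose a finite set $Z\subseteq G$ on which all words of $M$ occur. Let $\mathcal S_i$ be the system obtained by shrinking the leaf lists, at the points of $Z$, to their values in the $i$th run. Any runs of $\mathcal S_1,\dots,\mathcal S_n$ determine a set containing $M$. By maximality, that set equals $M$.

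For a leaf list $\Lambda$ of one of these systems and $r\ge1$, define $\Lambda^r(z)$ as follows. It consists of those $a$ such that every subgraph with at most $r$ vertices that contains $z$ has a $\Lambda$-colouring sending $z$ to $a$. The lists $\Lambda^r$ are definable, decrease with $r$, and have the same colourings as $\Lambda$. By compactness, $\bigcap_r\Lambda^r(z)$ is the set of values at $z$ of the $\Lambda$-colourings of $G$.

Let $B_r$ be the set of those $z$ at which the product of the $n$ root lists, computed from the leaf lists $\Lambda^r$, is not contained in $M$. These sets are definable and decreasing. For fixed $z$ and large $r$, every value in every leaf list $\Lambda^r(z)$ is attained by a colouring. Colourings at different leaves are chosen independently, so every word of the product at $z$ is attained by $n$ runs. Hence $z\notin B_r$.

Thus $\bigcap_rB_r=\varnothing$, and by saturation some $B_r$ is empty. Replace all leaf lists by the corresponding $\Lambda^r$.

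By Lemma 9 and (K2), there is a surjective homomorphism $f$ from $M$ onto a member of $\mathcal H$. Join the $n$ systems under a new root, using $f$. Conditions (S1) and (S2) hold by construction. Condition (S3) holds because, for each word of $M$, the product of the root lists at some point of $Z$ consists of that word alone. ∎

We also need the *sparse incomparability lemma* [5, Theorem 5]. Let $\mathfrak A,\mathfrak B$ be finite relational structures with no homomorphism $\mathfrak A\to\mathfrak B$. Then there are finite structures of arbitrarily large girth that map homomorphically to $\mathfrak A$ but not to $\mathfrak B$.

*Proof of Theorem 8.* Suppose that an ultraproduct $G$ of members of $\mathcal K$ has a finite image outside $\mathcal K$. By (K2), it has an image in $\mathcal H$. It is $\aleph_1$-saturated, so Lemma 10 applies.

*Step 1: a system of infinite depth.* For each $J$, expand $G$ by unary predicates describing a definable system of depth $J$. Let $G'$ be the ultraproduct of these expansions. For each $j$ there are only finitely many possible triples $(H_j,M_j,f_j)$, so one of them occurs for almost all $J$. By Łoś's theorem, $G'$ carries a system of depth $\omega$. For (S2), we use that solvability can be tested on finite subgraphs.

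*Step 2: an inverse sequence in $\mathcal K$.* Put $z\equiv_0z'$ if $z$ and $z'$ have the same label and the same list $\Lambda_\varnothing$. Put $z\equiv_{s+1}z'$ if:

- $z\equiv_sz'$;
- $z$ and $z'$ have the same lists $\Lambda_\sigma$ for $|\sigma|=s+1$;
- their neighbourhoods meet the same $\equiv_s$-classes.

Let $G_s=G'/{\equiv_s}$, where two classes are adjacent if some of their members are. This is a finite definable quotient. Applying Łoś's theorem twice shows that it is isomorphic to a quotient of a factor of $G$. Hence $G_s\in\mathcal K$.

Let $G_\infty$ be the inverse limit. A vertex $\xi=(\xi_s)_s$ inherits the list $\Lambda_\sigma(\xi)$ from the class $\xi_{|\sigma|}$, and (S1) and (S3) still hold. We will show that $\Lambda_\varnothing$ is solvable on $G_\infty$. By (S3), this makes $H_0$ an image of $G_\infty$, contradicting (K3).

*Step 3: forests.* Let $O$ be a finite rooted tree of height $t$, and let $\eta:O\to G_\infty$ be a homomorphism. We claim that every list $\Lambda_\sigma\circ\eta$ is solvable.

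If $\xi$ and $\xi'$ are adjacent, the definition of $\equiv_{s+1}$ shows that every member of $\xi_{s+1}$ has a neighbour in $\xi'_s$. Working down from the root, we can therefore define a homomorphism $O\to G'$ sending each node $u$ of depth $i$ into the class $\eta(u)_{|\sigma|+t-i}$. It respects the lists $\Lambda_\sigma$, so (S2) in $G'$ proves the claim. The claim follows for forests as well.

*Step 4: large girth.* Let $O$ be a finite loopless graph of girth greater than $n$, with a homomorphism $\eta:O\to G_\infty$. We show that $\Lambda_\sigma\circ\eta$ is solvable for all $\sigma$ simultaneously, by induction on the number of edges.

If there are fewer than $n$ edges, $O$ is a forest. Otherwise choose distinct edges $e_1,\dots,e_n$. By induction, $O-e_i$ has a $(\Lambda_{\sigma i}\circ\eta)$-colouring $c_i$. Each edge of $O$ is respected by all but at most one $c_i$. By (S1), the map $u\mapsto(c_1(u),\dots,c_n(u))$ is thus a homomorphism into $M_{|\sigma|}$. Composing it with $f_{|\sigma|}$ gives the required colouring.

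*Step 5: all finite subgraphs.* Suppose $\Lambda_\varnothing$ is unsolvable on a finite subgraph of $G_\infty$. Expand this subgraph to a structure $\mathfrak A$ with a unary predicate $\{\xi\}$ for each vertex $\xi$. Expand $H_0$ to a structure $\mathfrak B$ by interpreting that predicate as $\Lambda_\varnothing(\xi)$. There is no homomorphism $\mathfrak A\to\mathfrak B$.

Sparse incomparability gives a structure $\mathfrak A'$ of girth greater than $n$, with a homomorphism $\eta:\mathfrak A'\to\mathfrak A$ and none to $\mathfrak B$. Symmetrize its binary relation and pull back the labels along $\eta$. Step 4 gives a $(\Lambda_\varnothing\circ\eta)$-colouring. This is a homomorphism $\mathfrak A'\to\mathfrak B$, a contradiction.

So $\Lambda_\varnothing$ is solvable on every finite subgraph, and hence on $G_\infty$. ∎

### 4.2 Frames built from graphs

A *triple* $\mathcal T=(Y,R,U)$ consists of a poset $Y$ with an order-reversing involution $g$, and upsets $U\subseteq R$ of $Y$. If $R\ne\varnothing$, it determines a frame $[\mathcal T]$ on $Y\cup\{x\}$. The new point $x$ is minimal, the points strictly above it are those of $U$, and $R(x)=R$.

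A *reduction* from $(Y,R,U)$ to $(Y',R',U')$ is a monotone surjection $f:Y\to Y'$ that commutes with $g$ and satisfies $f(U)\subseteq U'$ and ${\uparrow}f(R)=R'$. Extend it by $f(x)=x$. For an upset $S$ of $Y'$ we have $R\subseteq f^{-1}S$ iff $R'\subseteq S$. It follows that $f^{-1}$ embeds $[\mathcal T']^+$ into $[\mathcal T]^+$. In particular, reductions preserve validity.

From now on, labels are subsets of $\{0,1\}$. A graph $G$ gives a triple $\mathcal T_G$ on $G\times\{0,1\}$, where we write $z=(z,0)$ and $gz=(z,1)$.

- The strict inequalities are $z<gz'$, for adjacent $z,z'$.
- $U_G$ is the upset generated by the points $(z,i)$ with $i$ in the label of $z$.
- $R_G={\uparrow}G\cup U_G$.

For a finite, possibly empty, triple $\mathcal B$, put $F(\mathcal B,G)=[\mathcal B\sqcup\mathcal T_G]$. This construction is first-order, so it commutes with ultraproducts of graphs.

Let $\mathsf L$ be canonical and axiomatized by a finite set $\Phi$ of clauses, containing $\nu$ variables in total. Let $\mathcal K_{\mathcal B}$ be the class of finite graphs $G$ for which $F(\mathcal B,G)$ is an $\mathsf L$-frame.

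**Lemma 11.** *If $G$ is an ultraproduct of members of $\mathcal K_{\mathcal B}$, then $F(\mathcal B,G)$ is an $\mathsf L$-frame.*

*Proof.* We make two observations about an arbitrary graph $G$.

(i) A surjective homomorphism $G\to H$ induces a reduction. So if $F(\mathcal B,G)$ validates $\mathsf L$, then $F(\mathcal B,H)$ does too.

(ii) Suppose a valuation on $F(\mathcal B,G)$ refutes a member of $\Phi$. Identify two vertices of $G$ if they have the same label and the same truth values of the $\nu$ variables at $z$ and at $gz$. The quotient $H$ has at most $4^{\nu+1}$ vertices. The valuation descends to $F(\mathcal B,H)$. It remains monotone there, because labels are preserved and every edge of $H$ comes from an edge of $G$. Hence $H\notin\mathcal K_{\mathcal B}$.

These observations give (K1) and (K2). For (K3), an inverse sequence $(G_s)$ in $\mathcal K_{\mathcal B}$ gives a chain of $\mathsf L$-algebras $F(\mathcal B,G_s)^+$. Their union is an $\mathsf L$-algebra. Its prime filters are the compatible sequences of prime filters, and $\le,Y,g,R$ are determined level by level. So its canonical frame is the inverse limit of the frames $F(\mathcal B,G_s)$.

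This limit is $F(\mathcal B,G_\infty)$. The only conditions that do not pass to the limit directly are $g\xi\in R_{G_\infty}$ and $g\xi\in U_{G_\infty}$, which involve the existence of a neighbour. By König's lemma, $\xi$ has a neighbour iff every $\xi_s$ does, and likewise for neighbours with $0$ in their label. Canonicity and (i) now give (K3).

The lemma follows from Theorem 8 and (ii). ∎

**Proposition 12.** *Every finitely axiomatizable canonical extension $\mathsf L$ is bounded.*

*Proof.* Let $\varphi$ be a clause valid in the $\mathsf L$-algebras. We may include it in $\Phi$. Let $m\ge2$, and suppose that a finite $\mathsf L$-frame $F$ has a configuration $(x,\bar y)$ with no obstruction of size at most $m$. We construct a finite $\mathsf L$-frame $F(\mathcal B,G)$ that also fails $\varphi^m$, where $\mathcal B$ has at most $4^\nu$ points.

This suffices. If such an $F$ existed for every $m$, one triple $\mathcal B$ would serve for infinitely many $m$, and hence for all $m$. Lemma 4(3) would then contradict Lemma 11.

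*The minimal points.* Let $I$ be the set of minimal elements of $R(x)$. Lowering the $y_j$ preserves fitting valuations, so we may assume that they lie in $I$. Since $F$ validates $\varphi$, the set $I$ is an obstruction, and so $|I|>2$. It follows that $x\notin Y$ and that no element of $I$ is below $x$.

Call $z,z'\in I$ adjacent if $z\le gz'$, and put
$$E=\{z\in I:gz\le z'\text{ for some }z'\in I\},\qquad G=I\setminus E.$$
If $gz\le z'$ with $z,z'\in I$, then $gz'\le z$, so $z'\in E$. Moreover, any neighbour $z''$ of $z$ satisfies $z''\le gz\le z'$, and so equals $z'$. Thus $E$ is a union of connected components of $I$, each with at most two vertices.

The demands that make $\alpha$ true at two distinct points of $I$ can clash only if these points are adjacent. No component of $E$ is an obstruction, so by Lemma 4(1) neither is $E$. Fix a valuation $v$ fitting $(x,\bar y,E)$.

In particular, $G\neq\varnothing$. Therefore no $gz$ with $z\in I$ is below $x$, since this would give $I\subseteq{\uparrow}gz$ and hence $I=E$.

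*The frame.* Let $Y_0=I\cup g(I)$ and $\mathcal T=(Y_0,\ R(x)\cap Y_0,\ {\uparrow}x\cap Y_0)$. By the above, $[\mathcal T]$ is a subposet of $F$. In both frames, $x\in S'$ iff $g(I)\cap S=\varnothing$, and a point $y\in Y_0$ lies in $S'$ iff $gy\notin S$. So restriction of upsets is a surjective homomorphism $F^+\to[\mathcal T]^+$, and $[\mathcal T]$ is an $\mathsf L$-frame.

Put $0$ in the label of $z\in G$ if $x\le z$, and put $1$ in it if $x\le gz$. By minimality and the definition of $E$, the sets $G$, $g(G)$ and $E\cup g(E)$ are pairwise disjoint. The only strict inequalities in $Y_0$ involving $G\cup g(G)$ are $z<gz'$, for adjacent $z,z'\in G$. Hence $\mathcal T$ is the disjoint union of $\mathcal T_G$ and a triple on $E\cup g(E)$. Here $R_G={\uparrow}G$.

In the triple on $E\cup g(E)$, identify points at which $v$ makes the same literals in the $\nu$ variables true. Order the classes by inclusion of these sets of literals, and take the upsets generated by the images of $R$ and $U$. The involution descends, and we obtain a triple $\mathcal B$ with at most $4^\nu$ points. The map $\mathcal T\to\mathcal B\sqcup\mathcal T_G$ is a reduction, so $F(\mathcal B,G)$ is an $\mathsf L$-frame.

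*No small obstruction.* Let $Z\subseteq R(x)$ be a set of at most $m$ points of $F(\mathcal B,G)$. Choose $S\subseteq G$ with $|S|\le m$ and $Z\cap R_G\subseteq{\uparrow}S$. Let $v_S$ fit $(x,\bar y,S)$ in $F$.

Use $v$ on $\mathcal B$, use $v_S$ on $\mathcal T_G$, and make exactly the variables of $P$ true at $x$. This is a valuation, because $x$ is minimal and both $v$ and $v_S$ make $P$ true above $x$. It fits the image of $(x,\bar y)$ together with $Z$. So $F(\mathcal B,G)\not\models\varphi^m$. ∎

## 5 Proper display calculi for bounded extensions

Let $\mathsf L$ be bounded and axiomatized by a set $\Phi$ of clauses. For each $\varphi\in\Phi$, fix $m=m(\varphi)\ge1$ such that all finite $\mathsf L$-frames satisfy $\varphi^m$. We extend the calculus D.SM of [9, §5], read with the usual associativity rules. As there, a hat, check or tilde marks a structural connective. The variables $X,X'$ range over $\mathsf{DL}$-structures, and $\Gamma$ ranges over $\mathsf K$-structures.

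### 5.1 Language

For each $\varphi\in\Phi$ we add a type $\mathsf C_\varphi$, which has structures but no formulas. It comes with:

- a copy of the pure $\mathsf{DL}$-type structural connectives;
- connectives $\tilde\circ_0:\mathsf{DL}\to\mathsf C_\varphi$ and $\tilde\circ_i:\mathsf K\to\mathsf C_\varphi$, for $1\le i\le k+m$;
- a left adjoint $\hat\bullet_i$ and a right adjoint $\check\bullet_i$ for each $\tilde\circ_i$.

For an item $d$, define the $\mathsf C_\varphi$-structure $d[X]$ by
$$(0,p)[X]=\tilde\circ_0X,\qquad(i,{\circ}p)[X]=\tilde\circ_i\tilde\circ X,\qquad(i,{\sim}{\circ}p)[X]=\tilde\circ_i\tilde*\tilde\circ X.$$

### 5.2 Rules

The calculus D.L consists of D.SM and, for each $\varphi\in\Phi$, the following rules.

**Basic rules.** We copy the pure $\mathsf{DL}$-type display and structural rules to $\mathsf C_\varphi$. We also copy the four basic rules for $\tilde\circ$. Below, $\Theta,\Theta'$ have the argument type of $\tilde\circ_i$, and $\Sigma,\Pi$ have type $\mathsf C_\varphi$. The first two rules apply in both directions.
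$$\frac{\tilde\circ_i\Theta\vdash\Pi}{\Theta\vdash\check\bullet_i\Pi}\qquad\frac{\Sigma\vdash\tilde\circ_i\Theta}{\hat\bullet_i\Sigma\vdash\Theta}\qquad\frac{\Theta\vdash\Theta'}{\tilde\circ_i\Theta\vdash\tilde\circ_i\Theta'}\qquad\frac{\hat\bullet_i\Sigma\vdash\check\bullet_i\Pi}{\Sigma\vdash\Pi}$$

**Witness rules.** For $k<i\le k+m$:
$$\frac{\tilde\circ_0X\vdash\tilde\circ_0X'\mathbin{\check\vee}\tilde\circ_1\Gamma_1\mathbin{\check\vee}\cdots\mathbin{\check\vee}\tilde\circ_k\Gamma_k}{X\vdash X'\mathbin{\check\vee}\check\Box\Gamma_1\mathbin{\check\vee}\cdots\mathbin{\check\vee}\check\Box\Gamma_k}\ (\mathrm{Ex})\qquad\frac{X\vdash\check\Box\Gamma}{\tilde\circ_0X\vdash\tilde\circ_i\Gamma}\ (\mathrm{Box}_i)$$

**Clash rules.** Fix $c:\{k+1,\dots,k+m\}\to T$. For each $c$-clash $\kappa=(d,d')$, take fresh variables $X_\kappa,X'_\kappa$ and form the structures $d[X_\kappa]$ and $d'[X'_\kappa]$. Let $\Sigma_c$ be the $\hat\wedge$-conjunction of those formed from left items. Let $\Pi_c$ be the $\check\vee$-disjunction of those formed from right items. The empty conjunction is $\hat\top$, and the empty disjunction is $\check\bot$. The rule is
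$$\frac{X_\kappa\vdash X'_\kappa\quad\text{for every $c$-clash }\kappa}{\Sigma_c\vdash\Pi_c}\ (\mathrm{Cl}_c).$$

For example, the clause $p\vdash\Box{\circ}p$ has a single clash rule, which infers $\tilde\circ_0X\vdash\tilde\circ_1\tilde\circ X'$ from $X\vdash X'$. If $\Phi$ is finite, then so is D.L.

## 6 Properties

We use an auxiliary calculus D.L⁺. It adds operational connectives $\top,\bot,\wedge,\vee,\circ_i$ with values in each $\mathsf C_\varphi$, together with cut for these types. The new introduction rules are copies of those for the lattice connectives and for $\circ$ in D.SM.

### 6.1 Soundness

Let $F$ be a frame satisfying $\varphi^{m(\varphi)}$ for all $\varphi\in\Phi$. By Proposition 7, this includes the canonical frame of every $\mathsf L$-algebra.

Let $C_\varphi$ be the set of tuples $s=(x,\bar y,\bar z)$ such that $\{z_1,\dots,z_m\}$ is an obstruction for $(x,\bar y)$. Interpret $\mathsf C_\varphi$ as the power set of $C_\varphi$. Interpret $\tilde\circ_i$ as inverse image under $s\mapsto s_i$. This is a complete homomorphism, and its adjoints interpret $\hat\bullet_i$ and $\check\bullet_i$.

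**Proposition 13.** *All rules of D.L are sound under this interpretation.*

*Proof.* For the rules of D.SM, see [9, §6.1]. Among the basic rules, only the last needs comment. If $s\in\Sigma$, then $s_i\in\hat\bullet_i\Sigma\subseteq\check\bullet_i\Pi$, so $s\in\Pi$.

The rule $(\mathrm{Box}_i)$ is sound because $s_i\in R(s_0)$.

Suppose the conclusion of $(\mathrm{Ex})$ fails. Then there is a configuration with $x\in X\setminus X'$ and $y_j\notin\Gamma_j$ for all $j$. By $\varphi^m$, it extends to a tuple of $C_\varphi$, at which the premise fails.

Suppose the conclusion of $(\mathrm{Cl}_c)$ fails at $s$. For every clash $\kappa=(d,d')$, the point of $d$ then lies in $X_\kappa$, and the point of $d'$ lies outside $X'_\kappa$. By Lemma 4(1), some $\kappa$ is realized at $s$. Since $X_\kappa$ is an upset, the premise $X_\kappa\vdash X'_\kappa$ fails. ∎

### 6.2 Completeness

**Proposition 14.** *If $A\vdash B$ belongs to $\mathsf L$, then $A^\tau\vdash B^\tau$ is derivable in D.L.*

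*Proof.* We first work in D.L⁺. There we can pass between structural connectives and their operational counterparts by the introduction rules and cut. Modulo interderivability, the $\mathsf C_\varphi$-formulas form a bounded distributive lattice. Each $\circ_i$ is a bounded lattice homomorphism, since it has both structural adjoints.

We derive $\varphi\in\Phi$. Let $A_0=\bigwedge P\wedge\Box\alpha$. Let $\lambda_c$ be the conjunction of the formulas $\circ_i\ell$ over the left items $(i,\ell)$ of $c$. Let $\rho$ be the corresponding disjunction over the right items.

The rules $(\mathrm{Box}_i)$ give $\circ_0A_0\vdash\circ_i\alpha$ for all $i>k$. Monotonicity gives $\circ_0A_0\vdash\circ_0p$ for $p\in P$. By distributivity,
$$\circ_0A_0\vdash\bigvee_c\lambda_c.$$
In $(\mathrm{Cl}_c)$, instantiate both $X_\kappa$ and $X'_\kappa$ by the variable of the clash $\kappa$. The premises become identities. After weakening and contraction, the conclusion gives $\lambda_c\vdash\rho$. Hence
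$$\circ_0A_0\ \vdash\ \circ_0\bigvee Q\ \vee\ \bigvee_{j=1}^k\circ_j\bigcup\beta_j,$$
and $(\mathrm{Ex})$ yields $\varphi$. The same derivation works for every substitution instance of $\varphi$.

The Lindenbaum algebra of the types $\mathsf{DL}$ and $\mathsf K$ is an HSMA, by the rules of D.SM. We have shown that it validates $\Phi$, so its associated SMA is an $\mathsf L$-algebra. Thus $A^\tau\vdash B^\tau$ is derivable in D.L⁺.

By Proposition 16 below, it has a cut-free derivation containing only its subformulas. None of these has type $\mathsf C_\varphi$, so this derivation belongs to D.L. ∎

### 6.3 Conservativity

**Proposition 15.** *If $A^\tau\vdash B^\tau$ is derivable in D.L, then $A\vdash B$ belongs to $\mathsf L$.*

*Proof.* By Proposition 13, the sequent holds in every finite $\mathsf L$-frame. By local finiteness, it holds in every $\mathsf L$-algebra. ∎

### 6.4 Cut elimination and subformula property

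**Proposition 16.** *D.L and D.L⁺ are proper multi-type display calculi. They have cut elimination and the subformula property.*

*Proof.* The basic and witness rules are analytic by inspection. In the conclusion of $(\mathrm{Cl}_c)$, every variable occurs exactly once. By the table of demands, $X_\kappa$ occurs either on the left without $\tilde*$ or on the right under one $\tilde*$. It is therefore in precedent position, as in its premise. Dually, $X'_\kappa$ is in succedent position. So $(\mathrm{Cl}_c)$ is analytic.

The new operational connectives of D.L⁺ have the same principal cut reductions as the connectives they copy [9, §6.4]. Now (D1) applies. ∎

*Proof of Theorem 1.* Proposition 6 gives (b)⇒(c). Together with (D2), it also gives (a)⇒(c). Propositions 13–16 give (c)⇒(a), with all the stated properties.

For (c)⇒(b), take the frames satisfying $\varphi^{m(\varphi)}$ for all $\varphi\in\Phi$. They form an elementary class of $\mathsf L$-frames that contains all the finite ones.

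Proposition 7 gives (c)⇒(d). If $\mathsf L$ is finitely axiomatizable, Proposition 12 gives (d)⇒(c), and $\Phi$ can be chosen finite by Lemma 3. ∎

## 7 The scope of the characterization

We prove the three parts of Theorem 2. Write $F(G)$ for $F(\mathcal B,G)$ with $\mathcal B$ and all labels empty. Following [15], put
$$\alpha_n=\bigcup_{i=1}^n({\circ}p_i\cap{\sim}{\circ}p_i).$$
In $F(G)$, the formula $\alpha_n$ can be made true on a set $S\subseteq G$ iff the subgraph induced on $S$ is $n$-colourable. Indeed, the $i$th disjunct cannot hold at both $z$ and $z'$ when $z\le gz'$. Conversely, given a colouring, interpret $p_i$ as the upset generated by the $i$th colour class.

### 7.1 An axiom that cannot be displayed

The axiom $\chi$ is equivalent to the clause $r\wedge\Box\alpha_2\vdash\Box{\circ}r$. It holds at every point of $Y$ in every frame. If $G$ is an odd cycle, then $\Box\alpha_2$ is never true at the root $x$, so $F(G)$ validates $\chi$.

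Every proper subset of $G$ is 2-colourable, and $r$ can be made true at $x$ alone. So a configuration at $x$ has no obstruction with fewer than $|G|$ points. Thus $\mathsf{SM}+\chi$ is not bounded, and Theorem 1 gives part (1). ∎

### 7.2 Finite axiomatizability is needed

We adapt the construction of [8]. By Erdős's theorem [4], for each $n\ge2$ there is a finite graph $G_n$ whose girth and chromatic number both exceed $n$. We may assume that the sizes $s_n=|G_n|$ are strictly increasing. Let $\mathsf L$ be axiomatized by the sequents
$$\Box\alpha_n\wedge\Box\bigcup_{j\le s_n}{\circ}q_j\ \vdash\ \bigvee_{j\le s_n}\Box\bigcup_{i\ne j}{\circ}q_i\qquad(n\ge2).\tag{$\psi_n$}$$
We regard each $\psi_n$ as a clause by merging the two boxes on the left.

*$\mathsf L$ is not bounded.* Refuting $\psi_n$ at a point $x$ requires $s_n$ distinct minimal elements of $R(x)$ when the frame is finite. Hence $F(G_l)$ validates $\psi_n$: by size if $l<n$, and by chromatic number if $l\ge n$. Any $l$ vertices of $G_l$ induce a forest. So a configuration for $\psi_2$ consisting of the root and distinct vertices has no obstruction of size at most $l$.

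*$\mathsf L$ is canonical.* Let $x$ be a point of the canonical frame of an $\mathsf L$-algebra $\mathbb A$. The set $R(x)$ is closed in the Priestley topology. It is therefore compact, and each of its points lies above a member of the set $I$ of its minimal points.

Suppose $I$ is finite. Truth at $x$ depends only on the valuation on the finite set $\{x\}\cup I\cup g(I)$. On this set, every valuation agrees with one taking values in $\mathbb A$. So every $\psi_n$ holds at $x$.

Suppose $I$ is infinite. Fix $n$ and distinct points $y_1,\dots,y_{s_n}\in I$. Each $z\in R(x)$ is contained in at most one $y_j$, so it has an element belonging to at most one $y_j$. By compactness, finitely many such elements cover $R(x)$. Interpret $q_j$ as the join of those belonging to $y_j$, and add the remaining ones to $q_1$. Then the second conjunct of $\psi_n$ is true at $x$, and its right side is false. Hence $\Box\alpha_n$ is false at $x$ for every $n$ and every valuation in $\mathbb A$.

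It follows that some $z\in R(x)$ satisfies $z\le gz$. Otherwise each $z\in R(x)$ would contain an element $a\wedge a'$, and compactness would make some $\Box\alpha_n$ true at $x$. At a point with $z\le gz$, all $\alpha_n$ are false under arbitrary valuations. So again every $\psi_n$ holds at $x$.

Theorem 1 now gives part (2). ∎

### 7.3 Beyond inductive axioms

Let $F_2$ be the frame on the antichain $\{x,a,b,c\}$ with $Y=R(x)=\{a,b,c\}$, where $g$ swaps $a,b$ and fixes $c$. Let $F_1$ be obtained by deleting $c$. Let $\mathsf L$ be the logic of $F_2$.

Baker's theorem [1] says that a finite algebra of finite signature generating a congruence-distributive variety has a finite equational basis. So $\mathsf L$ is finitely axiomatizable. It satisfies (b), and hence has a finite proper calculus.

The frame $F_2$ validates $\chi$, since $\alpha_2$ is always false at $c$. The frame $F_1$ refutes $\chi$: make $p,q,r$ true only at $a,b,x$ respectively. It therefore suffices to show that every inductive inequality refuted in $F_1$ is refuted in $F_2$.

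Inductive inequalities are defined as in [9, Appendix A], except that only critical branches must be good. We need one consequence of the definition. For each variable $p$, one of the signed leaves $+p,-p$ is designated as *critical*. Every node $+\vee$, $+\cup$, $-\wedge$ or $-\cap$ in the scope of a node $+\Box$ then has a child whose subtree has no critical leaf. This is because $+\Box$ is not a Skeleton node, so on a critical branch such nodes must be SRR nodes.

Say that a positively signed formula *holds* where it is true, and a negatively signed one where it is false. Extend a refuting valuation on $F_1$ to $F_2$ so that a critical leaf holds at $c$ iff it holds at both $a$ and $b$. Truth at $a$ and $b$ is unchanged. At points of $Y$, the connectives $\Box$ and $\circ$ act as the identity. Induction on signed subformulas gives the following three statements, in order.

1. A subformula without critical leaves that holds at $a$ or at $b$ also holds at $c$.
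2. A subformula in the scope of $+\Box$ that holds at both $a$ and $b$ also holds at $c$. At one of the four disjunctive nodes above, consider the child without critical leaves. If it holds at $a$ or $b$, use (1). Otherwise the other child holds at both, and the induction hypothesis applies.
3. A $\mathsf{DL}$-subformula that holds at $x$ in $F_1$ holds at $x$ in $F_2$. For $+\Box$, use (2). For $-\Box$, the witness $a$ or $b$ is still available.

The inequality is therefore refuted in $F_2$. This proves part (3). ∎
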